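\documentclass[12pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\DeclareMathOperator{\supp}{supp}
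\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Oscillation indices and periods]{Oscillation indices and the equality problem for periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that computing the oscillation index of a polynomial phase with rational coefficients is equivalent to deciding the equality of Kontsevich-Zagier periods, and that this remains true for isolated singularities. As a function of real coefficients the index is not subanalytic. Already for nonsingular cubic forms in seven variables it jumps along a transcendental hypersurface inside a $\mu$-constant stratum, so that no algebraic procedure computes it.
\end{abstract}

\maketitle

\section{Introduction}

The decay rate of oscillatory integrals is one of the basic invariants of a real critical point. Let $f:(\bR^n,0)\to(\bR,0)$ be a non-constant analytic germ. For a smooth amplitude $\varphi$ supported close to the origin there is an asymptotic expansion
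\begin{equation}\label{eq:exp}
 I_f(\tau,\varphi):=\int_{\bR^n}e^{i\tau f}\varphi\ \sim\ \sum_{a}\sum_{j=0}^{n-1}c_{a,j}(\varphi)\,\tau^{-a}(\log\tau)^j,\qquad \tau\to+\infty,
\end{equation}
where $a$ runs through finitely many arithmetic progressions of positive rationals which do not depend on $\varphi$, see \cite[Ch.~6]{AGV}. Let $\alpha(f)$ be the least $a$ which occurs in \eqref{eq:exp} for amplitudes with arbitrarily small support around $0$, and let $\alpha(f)=\infty$ if there is none. The number $-\alpha(f)$ is the \emph{oscillation index} of $f$.

The problem of finding $\alpha(f)$ from the Taylor coefficients of $f$ goes back to Arnold \cite{Ar2}. Varchenko \cite{Va1} solved it by means of Newton polyhedra for $n=2$, and in all dimensions for non-degenerate phases of Newton distance greater than $1$. He also showed that for $n\ge3$ Newton polyhedra do not suffice, whatever the coordinates.\footnote{The same paper disproves the semicontinuity of the index. See \cite{Kp} for a simpler example.} Resolution of singularities goes further. If the real log canonical threshold of $f$ is less than $1$, then it equals $\alpha(f)$, because the contributions to the leading term cannot cancel; see \cite[Ch.~7]{AGV}, and \cite{Sa,CGP} for the computation of this threshold.

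Beyond that range a resolution provides candidates for $\alpha(f)$, and one has to decide which of them occur. For non-degenerate phases, Denef, Nicaise and Sargos \cite{DNS} expressed the first candidate coefficient by principal value integrals. The difficulty of excluding cancellations has recently been stressed by Kim and Saito \cite{KS}. The general problem comprises three questions:

\begin{enumerate}
\item is there an algorithm which computes $\alpha(f)$ for polynomials $f$ with rational coefficients?
\item is the condition $\alpha(f)>\beta$ expressed by semialgebraic, or at least by subanalytic, conditions on the Taylor coefficients?\footnote{These are the notions of algebraic and analytic solvability of a local problem studied by Arnold \cite{Ar1} and Il'yashenko \cite{Il} for Lyapunov stability.}
\item is $\alpha(f)$ constant in real families with constant Milnor number $\mu$, as its complex counterpart is by Varchenko's theorem \cite{Va2}?
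\end{enumerate}

We answer (b) and (c) in the negative, and we determine the exact status of (a). Our main result, Theorem \ref{t:main}, says that \emph{such an algorithm exists if and only if there is an algorithm which decides whether two periods are equal}. The latter is Problem 1 of Kontsevich and Zagier \cite{KZ}. Both reductions are effective and unconditional.

In \S\ref{s:lead} we single out a class of weighted homogeneous phases whose leading coefficient is insensitive to terms of higher order. In \S\ref{s:periods} we show that every period is such a coefficient, up to a nonzero factor. The opposite reduction, for arbitrary and possibly non-isolated singularities, is the subject of \S\ref{s:thom}. That Laurent coefficients of zeta integrals are periods is an idea of Belkale and Brosnan \cite{BB}. What has to be added is a way to replace infinitely many amplitudes, on ever smaller neighbourhoods, by one period.

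In \S\ref{s:subanalytic} we construct a family in which the jump locus of $\alpha$ is not subanalytic (Theorem \ref{t:subanalytic}). These constructions use many variables. In \S\ref{s:cubic} we prove that $\alpha$ fails to be semialgebraic, and to be constant along $\mu$-constant strata, already for nonsingular cubic forms in seven variables (Theorem \ref{t:cubic}). The starting point there is the following family.

\begin{example}\label{ex:intro}
For $x,u\in\bR$ and $y\in\bR^5$ let
\[ f_t=x(|y|^2-x^2)+u^3+t\,x^2u .\]
For small $t$ the origin is the only real critical point, and one blow-up resolves the real singularity of all the $f_t$ simultaneously. Nevertheless $\alpha(f_t)=7/3$ for small $t\ne0$, whereas $\alpha(f_0)>7/3$. See Lemmas \ref{l:scaling} and \ref{l:zero}.
\end{example}

We do not solve the problem of Kontsevich and Zagier, and we do not know whether seven is the least dimension in which Theorem \ref{t:cubic} holds.

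\section{Admissible phases and their leading coefficient}\label{s:lead}

Fix positive weights $\omega_1,\dots,\omega_n$ for the coordinates $z$ of $\bR^n$, and put
\[ \delta_\lambda z:=(\lambda^{\omega_1}z_1,\dots,\lambda^{\omega_n}z_n),\qquad \beta:=\omega_1+\dots+\omega_n .\]

\begin{definition}\label{d:adm}
A real polynomial $F$ is \emph{admissible of exponent $\beta$} if $F\circ\delta_\lambda=\lambda F$ for all $\lambda>0$, and if the Hessian of $F$ has rank $>2\beta$ at every real critical point other than $0$. A \emph{perturbation} of $F$ is a real analytic germ $f$ such that all monomials of $f-F$ have weighted degree $>1$.
\end{definition}

\begin{lemma}\label{l:scaling}
Let $F$ be admissible of exponent $\beta$. There is $J(F)\in\bC$ such that
\begin{equation}\label{eq:limit}
 \lim_{\tau\to+\infty}\tau^\beta I_f(\tau,\varphi)=J(F)\,\varphi(0)
\end{equation}
for every perturbation $f$ of $F$ and every amplitude $\varphi$ supported close enough to $0$. If $f=F$, any $\varphi\in C_c^\infty(\bR^n)$ is allowed. In particular $\alpha(f)=\beta$ if $J(F)\neq0$, and $\alpha(f)>\beta$ if $J(F)=0$.
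\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\bR^n)$ be equal to $1$ near $0$. Put $\psi_0:=\chi$, and $\psi_j:=\psi:=\chi-\chi\circ\delta_2$ for $j\ge1$. With $\rho_j:=2^j/\tau$ we have $\sum_{j\ge0}\psi_j\circ\delta_{1/\rho_j}=1$. Rescaling each term gives
\begin{equation}\label{eq:dyadic}
 \tau^\beta I_f(\tau,\varphi)=\sum_{j\ge0}2^{j\beta}\int e^{i2^jf_{\rho_j}(z)}\,\varphi(\delta_{\rho_j}z)\,\psi_j(z)\,dz,
 \qquad f_\rho:=\rho^{-1}f\circ\delta_\rho .
\end{equation}
As $\rho\to0$, the function $f_\rho$ tends to $F$ with all derivatives, uniformly on compact sets. Since $0\notin\supp\psi$, we can make all the $\rho_j$ which contribute to \eqref{eq:dyadic} as small as we wish by shrinking $\supp\varphi$ and taking $\tau$ large. If $f=F$, then $f_\rho=F$ and it is enough that they are bounded.

Let $r:=\lfloor2\beta\rfloor+1$. At each point of the compact set $\supp\psi$, either $dF\ne0$, or the Hessian of $F$ is non-degenerate on some $r$-dimensional subspace. After a partition of unity we integrate by parts in the first case, and apply the stationary phase estimate in $r$ variables in the second. Both estimates are uniform under small smooth changes of the phase \cite[\S7.7]{Ho}. Hence the $j$-th term of \eqref{eq:dyadic} is $O(2^{j(\beta-r/2)})$, uniformly in $\tau$. By dominated convergence, \eqref{eq:limit} holds with $J(F)=\sum_j2^{j\beta}\int e^{i2^jF}\psi_j$. The last claim follows by comparing \eqref{eq:limit} with \eqref{eq:exp}.
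\end{proof}

\begin{remark}\label{r:isolated}
Let $M$ be an integer such that $M\omega_i>1$ for all $i$. Then $F+\sum_iz_i^M$ is a perturbation of $F$. Since $M>\deg F$, its form of top degree is $\sum_i z_i^M$, so it has only finitely many complex critical points. Every analytic germ with the same $M$-jet is also a perturbation of $F$.
\end{remark}

In the next construction the variables $x_j$ act as Lagrange multipliers, which confine the integral to a semialgebraic cone.

\begin{proposition}\label{p:model}
Let $G_1,\dots,G_q$, $q\ge1$, be real forms on $\bR^N$ of degrees $e_j\ge1$. Let $L\ge q+1$ be an integer, and let $H$ be a real form of degree $d:=N+L\sum_je_j$. Assume that $H$ has no zero other than $0$ on the cone $\cC:=\{G_1\ge0,\dots,G_q\ge0\}$. Then
\[ F(x,y,u):=H(u)+\sum_{j=1}^qx_j\bigl(|y_j|^2-G_j(u)\bigr),\qquad x_j\in\bR,\ y_j\in\bR^{2L+2},\ u\in\bR^N,\]
is admissible of exponent $q+1$, and
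\begin{equation}\label{eq:J}
 J(F)=\frac id\Bigl(\frac{2\pi^{L+2}}{L!}\Bigr)^q\int_{\cC\cap S^{N-1}}\frac{(G_1\cdots G_q)^L}{H}\,d\sigma ,
\end{equation}
where $d\sigma$ is the Euclidean measure on the unit sphere.
\end{proposition}

\begin{proof}
Give the weight $1/d$ to the coordinates of $u$, the weight $e_j/(2d)$ to those of $y_j$, and the weight $1-e_j/d>0$ to $x_j$. Then $F$ has weighted degree $1$, and the sum of the weights is $q+(N+L\sum e_j)/d=q+1$.

At a real critical point we have $G_j(u)=|y_j|^2$ for all $j$, hence $u\in\cC$. The derivative of $F$ along the vector field
\[ u\cdot\partial_u+\sum_je_j\bigl(\tfrac12\,y_j\cdot\partial_{y_j}-x_j\partial_{x_j}\bigr)\]
is $d\cdot H(u)$. So $H(u)=0$, which forces $u=0$ and $y=0$. If the point is not the origin, then some $x_j\ne0$, and the block of the Hessian in the variables $y_j$ has rank $2L+2>2(q+1)$. Thus $F$ is admissible.

We compute $J(F)$ with the amplitude $\varphi=c(|u|)\prod_ja(x_j)\,b(|y_j|^2)$. Here $a,b,c\in C_c^\infty(\bR)$ are even and equal to $1$ near $0$, and $b(G_j(u))=1$ for all $j$ whenever $c(|u|)\ne0$. Put $\hat a(\xi):=\int e^{ix\xi}a(x)\,dx$ and $\theta(t):=t_+^L\,b(t)$. Polar coordinates in $y\in\bR^{2L+2}$ give, for any $G\in\bR$,
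\begin{align*}
 \iint e^{i\tau x(|y|^2-G)}a(x)\,b(|y|^2)\,dx\,dy
 &=\frac{\pi^{L+1}}{L!\,\tau}\int\theta(G+\xi/\tau)\,\hat a(\xi)\,d\xi\\
 &=\frac{2\pi^{L+2}}{L!\,\tau}\bigl(\theta(G)+O(\tau^{-2})\bigr).
\end{align*}
The error is uniform in $G$, because $\theta'$ is Lipschitz, $\int\hat a=2\pi$ and $\int\xi\hat a=0$. Therefore
\[ I_F(\tau,\varphi)=\Bigl(\frac{2\pi^{L+2}}{L!\,\tau}\Bigr)^q\Bigl(\int_\cC e^{i\tau H}(G_1\cdots G_q)^Lc(|u|)\,du+O(\tau^{-2})\Bigr).\]
Write $u=r\sigma$ with $\sigma\in\cC\cap S^{N-1}$. By the choice of $d$, the radial integral is
\[ \int_0^\infty e^{i\tau r^dH(\sigma)}r^{d-1}c(r)\,dr=\frac1d\int_0^\infty e^{i\tau tH(\sigma)}c(t^{1/d})\,dt=\frac{i}{d\,\tau H(\sigma)}+O(\tau^{-2}).\]
This is uniform in $\sigma$, since $|H|$ is bounded from below on $\cC\cap S^{N-1}$. Formula \eqref{eq:J} follows.
\end{proof}

\section{Periods as leading coefficients}\label{s:periods}

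A \emph{period} will mean a real number given as a finite sum of absolutely convergent integrals of rational functions over semialgebraic sets, all defined over $\bQ$, cf.\ \cite{KZ}. Algorithms receive and return periods in this form. We use two known results.

The first is Viu-Sos' effective reduction \cite[\S2]{VS}: from such an integral one can compute two compact semialgebraic sets, defined over the real algebraic numbers, whose volumes differ by its value.

The second is due to Bernstein \cite{Be} and Kashiwara \cite{Ka}: every non-constant $g\in\bQ[w_1,\dots,w_m]$ satisfies an identity
\begin{equation}\label{eq:bernstein}
 b(s)\,g^s=Q(s)\,g^{s+1},
\end{equation}
where $Q(s)$ is a differential operator with coefficients in $\bQ[w,s]$, and $b\in\bQ[s]$ is a nonzero polynomial whose roots are negative rationals. Such an identity can be found by enumeration.

\begin{definition}\label{d:basic}
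A \emph{basic integral} is an integral $\int_AP\,dw$ over a set
\[ A=\{w\in\bR^m\mid g_1(w)>0,\dots,g_k(w)>0\},\qquad k\ge m\ge1,\]
where $P,g_j\in\bQ[w]$, $g_j\ne0$, and $g_i=w_i(1-w_i)$ for $i\le m$. We write $g:=g_1\cdots g_k$.
\end{definition}

\begin{lemma}\label{l:weight}
Given a basic integral and an integer $L\ge1$, one can compute $P_L\in\bQ[w]$ such that $\int_AP=\int_Ag^LP_L$.
\end{lemma}

\begin{proof}
The set $A$ is bounded, $g>0$ on $A$, and $g=0$ on $\partial A$. For $\re s\gg0$ we may therefore integrate \eqref{eq:bernstein} by parts without boundary terms:
\[ b(s)\int_Ag^sP=\int_Ag^{s+1}\,Q(s)^*P,\]
where $^*$ denotes the transpose. Both sides are holomorphic for $\re s>0$ and continuous for $\re s\ge0$, and $b$ has no zero there. Apply the identity successively at $s=0,1,\dots,L-1$.
\end{proof}

\begin{lemma}\label{l:single}
Every period can be written effectively as a single basic integral.
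\end{lemma}

\begin{proof}
By \cite{VS}, a period is a signed sum of volumes of compact semialgebraic sets. By quantifier elimination these sets can be described by polynomials over $\bQ$. Up to a null set, each is then a disjoint union of sets given by strict inequalities. After a rational affine change of coordinates they lie in the open unit cube. So the period is a finite sum of basic integrals, and it suffices to merge two of them.

Let their domains be $A=\{g_j>0\}$ and $A'=\{g'_j>0\}$. Adding variables which range over $(0,1)$, and inequalities $1>0$, we may assume that $m$ and $k$ are the same for both. By Lemma \ref{l:weight} we may write the integrals as $\int_AgP$ and $\int_{A'}g'P'$. With a new variable $v$, put
\begin{gather*}
 g''_j:=(1-v)g_j+vg'_j,\qquad E:=g''_1\cdots g''_k\cdot\bigl(vP'-(1-v)P\bigr),\\
 A'':=\{(w,v)\mid v(1-v)>0,\ g''_1>0,\dots,g''_k>0\}.
\end{gather*}
For fixed $w$ the fibre of $A''$ is empty or an interval. The polynomial $E$ vanishes at the ends of this interval, except possibly at $v=0$ when $w\in A$, and at $v=1$ when $w\in A'$. Hence
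\[ \int_{A''}\partial_vE=\int_AgP+\int_{A'}g'P' .\]
Since $g''_i=w_i(1-w_i)$ for $i\le m$, the left side is a basic integral.
\end{proof}

\begin{proposition}\label{p:realise}
Let $A$, $g_1,\dots,g_k$, $P$ be as in Definition \ref{d:basic}, with real coefficients allowed, and let $L:=k+4$. There is an admissible polynomial $F$ of exponent $k+4$, with $dF(0)=0$, such that $J(F)$ is a nonzero multiple of $\int_Ag^LP$. If the data are rational, then $F$ is rational and can be computed from them.
\end{proposition}

\begin{proof}
Choose an integer $C>2\max_{[0,1]^m}|P|$. We use the coordinates $u=(u_0,v,w)$ of $\bR^N$, $N=m+2$. For $j\le k$ let $G_j$ be a homogenisation of $g_j$ by $u_0$, of positive degree, with $G_i=w_i(u_0-w_i)$ for $i\le m$. Put
\[ G_{k+1}:=u_0,\qquad G_{k+2}:=(v^2-u_0^2)(4u_0^2-v^2),\]
and let $G_{k+3}$ be a homogenisation of $C+vP(w)$ of positive degree. Finally let
\[ H:=u_0^\nu\,v\,G_{k+3}^{L-1},\]
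where $\nu>0$ is chosen so that $\deg H=N+L\sum_j\deg G_j$.

Consider the cone $\cC=\{G_1\ge0,\dots,G_{k+3}\ge0\}$. If $u\in\cC$ and $u_0=0$, then $w=0$ and $v=0$. Thus $u_0>0$ on $\cC\m\{0\}$. On $\cC\cap\{u_0=1\}$ we have $w\in[0,1]^m$, $1\le|v|\le2$ and $C+vP>0$, so that $H\ne0$. Hence Proposition \ref{p:model} applies with $q=k+3$, and it provides $F$.

The integrand in \eqref{eq:J} is homogeneous of degree $-N$. By central projection, its integral over $\cC\cap S^{N-1}$ equals its integral over $\cC\cap\{u_0=1\}$, which is
\[ \int_A\int_{1<|v|<2}g(w)^L\,(v^2-1)^L(4-v^2)^L\Bigl(\frac Cv+P(w)\Bigr)\,dv\,dw .\]
The term $C/v$ is odd in $v$ and contributes nothing. What remains is a positive multiple of $\int_Ag^LP$.
\end{proof}

\begin{theorem}\label{t:hard}
Given a period $p$, one can compute an integer $\beta$ and a polynomial $f$ with rational coefficients, having an isolated complex critical point at $0$, such that $\alpha(f)=\beta$ if $p\ne0$, and $\alpha(f)>\beta$ if $p=0$.
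\end{theorem}

\begin{proof}
By Lemma \ref{l:single}, $p$ is a basic integral with, say, $k$ inequalities. By Lemma \ref{l:weight} we have $p=\int_Ag^{k+4}P$ for a computable $P$. Take $F$ from Proposition \ref{p:realise}, and put $\beta:=k+4$ and $f:=F+\sum z_i^M$ as in Remark \ref{r:isolated}. The claim follows from Lemma \ref{l:scaling}.
\end{proof}

\section{Thom regularity and the reduction to one period}\label{s:thom}

Let now $f\in\bQ[x_1,\dots,x_n]$ be any non-constant polynomial with $f(0)=0$. For $\re s>0$ consider the continuous function
\[ \Phi_s:=(f+i0)^s=f_+^s+e^{i\pi s}f_-^s .\]
The identity \eqref{eq:bernstein} for $f$ gives $b(s)\Phi_s=Q(s)\Phi_{s+1}$ for $\re s\gg0$. This continues $\Phi_s$ to a meromorphic family of distributions on $\bR^n$.

Fix a rational $\beta>0$. We call \emph{polar coefficients} the coefficients of the negative powers in the Laurent expansions of $\Phi_s$ at the points $s_0\ge-\beta$. To compute them, take an integer $N>\beta$ and iterate the functional equation:
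\[ \Phi_s=\frac{Q(s)Q(s+1)\cdots Q(s+N-1)}{b(s)b(s+1)\cdots b(s+N-1)}\,\Phi_{s+N}.\]
The function $\Phi_{s+N}$ is holomorphic in $s$ for $\re s>-N$. Expanding at the roots $s_0\ge-\beta$ of the denominator, we obtain a finite list of polar coefficients which contains all the nonzero ones. Each has the form
\begin{equation}\label{eq:T}
 T=\sum_jD_j\bigl(\Phi_\gamma\,\Lambda^j\bigr),\qquad \Lambda:=\log|f|+i\pi\,\mathbf 1_{\{f<0\}},
\end{equation}
where the sum is finite, $\gamma=s_0+N$ is a positive rational, and the $D_j$ are computable differential operators with coefficients in $\bQ[x]$.

\begin{lemma}\label{l:mellin}
One has $\alpha(f)>\beta$ if and only if all polar coefficients vanish near $0$. If $\alpha(f)$ is finite, then $b(-\alpha(f))=0$.
\end{lemma}

\begin{proof}
This is the classical Mellin transform argument, cf.\ \cite[Ch.~7]{AGV}. For $\varphi$ supported near $0$ and small $\re s>0$ we have
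\[ \int_0^\infty\tau^{s-1}I_f(\tau,\varphi)\,d\tau=\Gamma(s)\,e^{i\pi s/2}\,\langle\Phi_{-s},\varphi\rangle ,\]
as one sees by inserting $e^{-\e\tau}$ and letting $\e\to0$. The poles of the continuation of the left side to $\re s>0$ are exactly the exponents $a$ which occur in \eqref{eq:exp}. Since $\Gamma$ has neither zeros nor poles there, the first claim follows. Moreover, near $0$ the family $\Phi_s$ has a pole at $-\alpha(f)$ while $\Phi_{s+1}$ has none. The functional equation then gives the second claim.
\end{proof}

We need a computable neighbourhood on which to test the vanishing. Let $W_f\subset\bC^n\times\bC^n$ be the closure of the set $\{(z,\lambda\,df(z))\mid f(z)\ne0,\ \lambda\in\bC\}$. For $r>0$ consider the condition
\begin{equation}\label{eq:radius}
 (x,x)\notin W_f\quad\text{for all }x\in\bR^n\text{ such that }f(x)=0\text{ and }0<|x|\le r.
\end{equation}
It says that limits of tangent spaces to the fibres of $f$ are transversal to small spheres. It is derived from Thom regularity as in the construction of Milnor fibrations, see e.g.\ \cite[\S4]{ART}.

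\begin{lemma}\label{l:radius}
One can compute a rational $r>0$ satisfying \eqref{eq:radius}. For such $r$, a polar coefficient which vanishes near $0$ vanishes on the whole ball $B_r:=\{|x|<r\}$.
\end{lemma}

\begin{proof}
By Hironaka \cite[\S5]{Hi}, near $0$ the complex hypersurface $f^{-1}(0)$ has a complex analytic stratification satisfying Thom's condition $(a_f)$. That is, if $x$ lies in a stratum $S$ and $(x,\xi)\in W_f$, then $\xi$ vanishes on $T_xS$. At a real point $x$ the differential of $|z|^2$ is $2\re\sum x_i\,dz_i$. So if $(x,x)\in W_f$, then $x$ is a critical point of $|z|^2$ on its stratum. By curve selection there are no such points in a small punctured ball. Thus \eqref{eq:radius} holds for small $r$. It is a first order statement over $\bQ$, so Tarski's algorithm, applied to $r=1,\frac12,\frac13,\dots$, finds a suitable $r$.

Suppose that a polar coefficient $T$ vanishes near $0$ but not on $B_r$, and let $x$ be a point of $\supp T$ nearest to $0$. Then $0<|x|<r$. Also $f(x)=0$, since $\Phi_s$ is entire in $s$ where $f\ne0$. By Kashiwara \cite[Theorem 5.3]{Ka}, near $f^{-1}(0)$ the $\cD$-module $\cD[s]f^s$ is coherent, with characteristic variety $W_f$. The characteristic variety of its submodule $\cD f^s$ is therefore contained in $W_f$. By \eqref{eq:radius} there is an analytic differential operator $R$ near $x$, independent of $s$, such that $Rf^s=0$ and the principal symbol of $R$ is nonzero at $(x,x)$.

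We have $R\Phi_s=0$ for $\re s\gg0$, hence $RT=0$ by continuation. Now $T$ vanishes on the inner side of the sphere through $x$, and this sphere is non-characteristic for $R$ at $x$. By Holmgren's theorem \cite[Theorem 8.6.5]{Ho}, $T$ vanishes near $x$, a contradiction.
\end{proof}

\begin{theorem}\label{t:easy}
Given $f$ and $\beta$ as above, one can compute a period $p\ge0$ such that $\alpha(f)>\beta$ if and only if $p=0$.
\end{theorem}

\begin{proof}
Take $r$ from Lemma \ref{l:radius}. Let $K$ be an integer larger than the orders of all the operators $D_j$ in \eqref{eq:T}, and put $\kappa(x):=(r^2-|x|^2)_+^K$. For a polar coefficient $T$ from our list consider the convolution
\[ h_T(z):=\bigl((\kappa T)*\kappa\bigr)(z)=\sum_j\int\Phi_\gamma(x)\,\Lambda(x)^j\,D_j^*\bigl(\kappa(x)\kappa(z-x)\bigr)\,dx .\]
It is a continuous function with compact support. The Fourier transforms of $\kappa T$ and $\kappa$ are entire, and the second is not zero. Hence $h_T=0$ if and only if $\kappa T=0$. This in turn holds if and only if $T=0$ on $B_r$. Indeed $\kappa$ is smooth and positive on $B_r$, it is a $C^{K-1}$-limit of functions in $C_c^\infty(B_r)$, and $T$ has order at most $K-1$. By Lemmas \ref{l:mellin} and \ref{l:radius}, we conclude that $\alpha(f)>\beta$ if and only if
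\[ p:=\sum_T\int_{\bR^n}|h_T(z)|^2\,dz=0 .\]

It remains to write $p$ as a period. Expand $h_T\bar h_T$ and take real parts. Then $p$ becomes an explicit finite sum of integrals
\[ \pi^a\iiint S(x,x',z)\,(\log|f(x)|)^j\,(\log|f(x')|)^{l}\,dx\,dx'\,dz ,\]
where $a,j,l\ge0$ are integers and $S$ is bounded, compactly supported and semialgebraic over $\bQ$. Here we use that $\gamma$ is rational, so that $|f|^\gamma$ is semialgebraic and $e^{i\pi\gamma}$ is algebraic. These integrals converge absolutely. Replace each factor $\pi$ by $\int_\bR dt/(1+t^2)$ and each factor $\log|f|$ by $\int_1^{|f|}dt/t$. We obtain absolutely convergent integrals of semialgebraic functions. Each of them is the difference of the volumes under the graphs of the positive and negative parts of its integrand, hence a period.
\end{proof}

We can now state our main result.

\begin{theorem}\label{t:main}
Each of the following problems can be solved by an algorithm which uses any one of the others as an oracle:
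\begin{enumerate}
\item compute $\alpha(f)$ for non-constant polynomials $f$ with rational coefficients and $f(0)=0$, in any number of variables;
\item do the same for those $f$ which have an isolated complex critical point at $0$;
\item decide whether two periods are equal.
\end{enumerate}
\end{theorem}

\begin{proof}
Problem (b) is a special case of (a). Problem (c) reduces to (b) by Theorem \ref{t:hard}, applied to the difference of the two periods. To reduce (a) to (c), find an identity \eqref{eq:bernstein} for $f$. By Lemma \ref{l:mellin}, $\alpha(f)$ is either infinite or one of the finitely many $\beta$ with $b(-\beta)=0$. For each of these $\beta$, Theorem \ref{t:easy} and the oracle tell whether $\alpha(f)>\beta$. This determines $\alpha(f)$.
\end{proof}

\section{A jump locus which is not subanalytic}\label{s:subanalytic}

The construction of \S\ref{s:periods} also works with parameters. Logarithmic terms in a family of periods then show up in the jump locus of the index.

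\begin{theorem}\label{t:subanalytic}
There are polynomials $f_{s,t}$ in $106$ variables, of a fixed degree $M$ and depending polynomially on $(s,t)$, with the following properties for $(s,t)\in[0,1]\times(0,1]$.
\begin{enumerate}
\item Each $f_{s,t}$ has an isolated complex critical point at $0$.
\item There is a function $\sigma:(0,1]\to(0,1)$ such that every analytic germ $f$ with $M$-jet $f_{s,t}$ has $\alpha(f)=7$ if $s\ne\sigma(t)$, and $\alpha(f)>7$ if $s=\sigma(t)$.
\item The graph of $\sigma$ is not a subanalytic subset of $\bR^2$.
\end{enumerate}
In particular, for every $\ell\ge M$, the set of $\ell$-jets all of whose analytic representatives satisfy $\alpha>7$ is not subanalytic.
\end{theorem}

\begin{proof}
Apply the construction in the proof of Proposition \ref{p:realise} with $m=2$, $k=3$, $L=7$, $C=3$ and
\[ g_1=w_1(1-w_1),\qquad g_2=w_2(1-w_2),\qquad g_3=t-w_1w_2,\qquad P=s-w_1 .\]
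We homogenise in degrees which do not depend on $(s,t)$. The resulting $F_{s,t}$ has $4+6+6\cdot16=106$ variables. Put $f_{s,t}:=F_{s,t}+\sum z_i^M$ as in Remark \ref{r:isolated}. Then (a) holds, and by Lemma \ref{l:scaling} so does (b), with
\[ \sigma(t):=\int_{A_t}w_1\,g^7\Big/\int_{A_t}g^7,\qquad A_t:=\{g_1>0,\ g_2>0,\ g_3>0\}.\]

Let $t\to0$, and consider the integral of $(w_1g_2g_3)^7$ over the fibre of $A_t$ above $w_1$. For $w_1\le2t$ it is $O(t^{14})$. For $w_1\ge2t$ we have $w_2\le1/2$ on the fibre, and the substitution $w_2=t\eta/w_1$ shows that the integral is comparable to $t^{15}/w_1$. Multiplying by $(1-w_1)^7$ and integrating in $w_1$, we get
\[ \int_{A_t}g^7\asymp t^{15}\log(1/t),\qquad\int_{A_t}w_1\,g^7\asymp t^{15}.\]
Thus $\sigma(t)\asymp1/\log(1/t)$. A bounded function with subanalytic graph has a Puiseux expansion at $t=0$, and (c) follows. The last claim holds because the inverse image of a subanalytic set under a polynomial map is subanalytic.
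\end{proof}

\section{The index along a $\mu$-constant stratum}\label{s:cubic}

We call a real cubic form in $n$ variables \emph{nonsingular} if $0$ is its only complex critical point. All such forms have $\mu=2^n$.

\begin{theorem}\label{t:cubic}
Let $n\ge7$.
\begin{enumerate}
\item There is a segment $F_t$, $|t|<\e$, of nonsingular real cubic forms in $n$ variables such that $\alpha(F_t)=n/3$ for $t\ne0$ and $\alpha(F_0)>n/3$.
\item The set of nonsingular real cubic forms with $\alpha>n/3$ is not a countable union of semialgebraic sets.
\end{enumerate}
\end{theorem}

\subsection{A simple zero of the leading coefficient}

Let $F$ be a real cubic form with no \emph{real} critical point other than $0$. It is admissible of exponent $n/3$. For any polynomial $P$ put
\[ J_F(P):=\lim_{\e\to0}\int_{\bR^n}P(z)\,e^{iF(z)}\varphi(\e z)\,dz ,\]
where $\varphi$ is a Schwartz function with $\varphi(0)=1$. We have $|\nabla F|\ge c|z|^2$ with $c>0$. Repeated integration by parts therefore shows that the limit exists, does not depend on $\varphi$, is smooth in $F$, and satisfies
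\begin{equation}\label{eq:rules}
 J_F(\partial_jP+iP\,\partial_jF)=0,\qquad \frac{d}{dt}\Big|_{t=0}J_{F+tB}(P)=i\,J_F(BP)
\end{equation}
for every real cubic form $B$. We have $J(F)=J_F(1)$, and this number is real since $F$ is odd. Taking a Gaussian for $\varphi$, we see that $J_F(P)$ is multiplicative for sums of forms in separate variables.

\begin{lemma}\label{l:zero}
For the family $f_t$ of Example \ref{ex:intro}, the function $J(f_t)$ has a simple zero at $t=0$.
\end{lemma}

\begin{proof}
Let $G:=x(|y|^2-x^2)$ with $y\in\bR^5$. Its only real critical point is $0$. With the cut-off $e^{-\e(x^2+|y|^2)}$, integration in $y$ gives
\[ J_G(x^q)=\lim_{\e\to0}\pi^{5/2}\int_\bR x^q(\e-ix)^{-5/2}e^{-ix^3-\e x^2}\,dx .\]
Deform the contour so that it comes from $\infty\cdot e^{7\pi i/6}$, passes above $0$, and goes to $\infty\cdot e^{-\pi i/6}$. We may then put $\e=0$. With $\xi=-ix$ we have $-ix^3=-\xi^3$, and the argument of $\xi^3$ decreases from $2\pi$ to $-2\pi$ along the contour. Hankel's formula gives
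\[ J_G(x^q)=\pi^{5/2}\,i^{q+1}\int\xi^{q-5/2}e^{-\xi^3}d\xi=\tfrac23\,\pi^{5/2}\,i^q\,\Gamma(a)\sin(2\pi a),\qquad a=\frac{2q-3}6 .\]
Hence $J_G(1)=0$ and $J_G(x^2)\ne0$.\footnote{The vanishing of $J_G(1)$ is of the kind which produces Petrovsky lacunas for hyperbolic polynomials, cf.\ \cite{ABG}.} In one variable we have
\[ J_{u^3}(1)=\Gamma(1/3)/\sqrt3,\qquad J_{u^3}(u)=i\,\Gamma(2/3)/\sqrt3 .\]
So $J(f_0)=0$, and by \eqref{eq:rules} the derivative of $J(f_t)$ at $t=0$ is $i\,J_G(x^2)\,J_{u^3}(u)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cubic}{\rm(a)}]
Adding cubes of new variables multiplies $J$ by a nonzero constant and does not affect nonsingularity. So for both (a) and (b) we may assume that $n=7$.

Take a small ball around $f_0$ in the space of real cubic forms. By Lemma \ref{l:zero}, the zero set $Z$ of $J$ in this ball is a smooth hypersurface, and the derivative of $J$ in the direction $x^2u$ is nonzero along $Z$. A singular form in the ball is singular at two conjugate non-real points of $\bP^6(\bC)$. Being singular at two given distinct points imposes $14$ independent linear conditions on a cubic form, while the conjugate pair depends on $12$ real parameters. Hence the singular forms in the ball have real codimension at least $2$, and the nonsingular forms are dense in $Z$. For any nonsingular $F\in Z$, the segment $F+t\,x^2u$ has the required properties by Lemma \ref{l:scaling}.
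\end{proof}

\subsection{Relation with Hodge theory}

Let $U$ be the space of nonsingular complex cubic forms in seven variables. For $F\in U$ let $R=\bigoplus R_q$ be the Jacobian ring of $F$. It is a complete intersection of seven quadrics, so $\dim R_q=\binom7q$, and the pairings $R_q\times R_{7-q}\to R_7$ are perfect.

\begin{lemma}\label{l:algebra}
Let $T\subset R_3$ be a hyperplane. Then the products of two elements of $T$ span $R_6$, and no nonzero $a\in R_3$ satisfies $Ta=0$.
\end{lemma}

\begin{proof}
Let $T^\perp\subset R_4$ be the line orthogonal to $T$. If the products do not span $R_6$, there is a linear form $\ell\ne0$ with $\ell T\subset T^\perp$, so that $\dim\ell R_3\le2$. But $R/\ell R$ is a quotient of a complete intersection of six quadrics in six variables. Hence $\dim\ell R_3\ge\binom74-\binom64=20$, a contradiction.

If $Ta=0$, then $aR_1\subset T^\perp$, so $a$ is killed by a subspace $E\subset R_1$ of dimension six. The ring $R/ER$ is an Artinian quotient of a polynomial ring in one variable by quadrics, so it vanishes in degrees $\ge2$. Thus $aR_4=0$, and $a=0$.
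\end{proof}

Consider the cubic sixfolds $\{F+v^3=0\}\subset\bP^7$, $F\in U$, and let $\Omega$ be the standard projective volume form. For a form $P$ of degree $3k-9$ in the seven variables of $F$, where $k\ge3$, put
\[ [P]:=i^k(k-1)!\,\Res\frac{vP\,\Omega}{(F+v^3)^k}.\]
We use Griffiths' description of primitive cohomology \cite{Gr}. The classes $[P]$ span one of the two eigenspaces of the automorphism $v\mapsto e^{2\pi i/3}v$. This eigenspace is a polarised complex variation of Hodge structure $\cH$ on $U$. Its Hodge filtration $\cF^4\subset\cF^3\subset\cF^2=\cH$ is given by the pole orders $k\le3,4,5$, and the graded pieces are $R_0,R_3,R_6$. The reduction of pole order and the Gauss-Manin connection read
\begin{equation}\label{eq:griffiths}
 [\partial_jP]+i\,[P\,\partial_jF]=0\quad(\deg P\equiv1\bmod3),\qquad\nabla_B[P]=i\,[BP].
\end{equation}
Modulo the first relations, the forms of degree divisible by $3$ are spanned by lifts of a basis of $R_0\oplus R_3\oplus R_6$. So there are no other relations among the classes $[P]$. Comparing \eqref{eq:rules} and \eqref{eq:griffiths}, we see that for real $F$ the rule $[P]\mapsto J_F(P)$ is a well-defined linear form on $\cH_F$, which is flat in the real directions. Near any real point of $U$ it extends to a flat section $\gamma$ of the dual of $\cH$, and $\gamma([1])$ is a holomorphic extension of $J$.

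\begin{proof}[Proof of Theorem \ref{t:cubic}{\rm(b)}]
Suppose the contrary. Then the nonsingular part of $Z$ is covered by countably many algebraic hypersurfaces. By Baire's theorem, some non-empty open piece of $Z$ lies in an irreducible complex algebraic hypersurface of $U$. Let $Y$ be the smooth locus of this hypersurface. Shrinking the piece, we may assume that it lies in $Y$. It is totally real of maximal dimension in $Y$, so $\gamma([1])$ vanishes on $Y$ near some point $F\in Z$.

Since $dJ\ne0$ at $F$, the tangent space $T_FY$ is the kernel of the nonzero linear form $B\mapsto\gamma([B])$. By \eqref{eq:griffiths} and $\gamma([1])=0$, this kernel contains the cubic forms in the Jacobian ideal. Its image in $R_3$ is therefore a hyperplane $T$.

By Deligne \cite[1.12, 1.13]{De}, a polarised complex variation of Hodge structure on a smooth connected quasi-projective variety is a direct sum of subvariations with irreducible underlying local systems. We apply this to $\cH_{|Y}$. Let $\cH'$ be the summand which contains the line bundle $\cF^4$, and let $\cH''$ be the sum of the others. On the universal cover of $Y$, the values of $\cF^4$ span a nonzero monodromy invariant subspace of $\cH'$, hence all of $\cH'$. By analytic continuation $\gamma$ vanishes on these values, and thus on $\cH'$.

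At the point $F$, the splitting $\cH'\oplus\cH''$ induces splittings $R_q=R'_q\oplus R''_q$, with $R'_0=R_0$. By the second formula in \eqref{eq:griffiths} they are compatible with multiplication by $T$:
\[ T\subset R'_3,\qquad T\,R'_3\subset R'_6,\qquad T\,R''_3\subset R''_6 .\]
Lemma \ref{l:algebra} gives first $R''_6=0$, and then $R''_3=0$. Hence $\cH'=\cH_{|Y}$ and $\gamma=0$. This contradicts $dJ\ne0$.
\end{proof}

\begin{corollary}\label{c:bss}
For $n\ge7$, no algorithm which uses only arithmetic operations and sign tests on real numbers computes the oscillation index of all nonsingular real cubic forms in $n$ variables.
\end{corollary}

\begin{proof}
For a machine in the sense of \cite{BSS}, the inputs which follow a given finite computation path form a semialgebraic set. Append to the algorithm the test $\alpha>n/3$. Since there are countably many paths, we get a contradiction to Theorem \ref{t:cubic}(b).
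\end{proof}

\end{document}
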